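# Polishchuk's relations on symmetric powers of curves from the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polishchuk constructed an action of a Lie superalgebra of differential operators on the Chow groups and the cohomology of the symmetric powers of a family of curves. We give a short proof of his theorem, with integral coefficients, in families, and at the level of correspondences. The geometric input is that a point $x$ lies on $D+y$ exactly when $x$ lies on $D$ or $x=y$. This gives one Weyl relation, and all of Polishchuk's relations follow from it by the Leibniz rule.

## 1. The theorem

Let $S$ be a smooth quasi-projective variety over a field. Let $C\to S$ be a family of smooth projective curves, with relative canonical class $K$. All products of schemes are taken over $S$.

Let $H$ denote either the integral Chow ring or, over $\mathbb C$, integral cohomology. Chow classes count as even, and $[\ ,\ ]$ is the supercommutator. We use the same letter for a class, for its pullbacks along projections, and for the operator of multiplication by it.

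Let $C^{[N]}$ be the $N$th relative symmetric power, and put
$$X=\coprod_{N\ge0}C^{[N]},\qquad H(X)=\bigoplus_{N\ge 0}H(C^{[N]}).$$
For $m\ge0$ define $s_m:C\times X\to X$ by $s_m(x,D)=D+mx$. For $a\in H(C)$ and $m,k\ge 0$, Polishchuk's operator on $H(X)$ is
$$P_{m,k}(a)=s_{m*}\circ a\circ s_k^*.$$
It is induced by the relative correspondence $\Gamma_{m,k}(a)=(s_k,s_m)_*a$ on $X\times X$, taken component by component.

**Theorem** (Polishchuk [P, Theorem 0.1]). *For homogeneous $a,b\in H(C)$ and all $m,k,n,l\ge0$,*
$$[P_{m,k}(a),P_{n,l}(b)]=\sum_{i\ge1}i!\left(\binom ki\binom ni-\binom mi\binom li\right)P_{m+n-i,\,k+l-i}\big(ab(-K)^{i-1}\big).\tag{1}$$
*The same identity holds for the relative correspondences $\Gamma_{m,k}(a)$.*

Formula (1) is the bracket [P, (0.1)] of the Lie superalgebra $\mathcal D(H(C),K)$. So the theorem says that this algebra acts on $H(X)$. The action is $H(S)$-linear by the projection formula.

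### Previous work

The only earlier proof of the full theorem that I know is Polishchuk's [P, §1]; the sequel [MP] builds on it. For all $k$ and $n$, that proof computes the refined intersection class on the fibre product of $s_k$ and $s_n$, which has excess dimension when $k,n\ge2$. It takes three lemmas. The first finds multiplicities under the addition map by induction. The second finds an excess class along the small diagonal, by a local computation and another induction. The third combines the two.

Relations between operators that add or remove a *single* point are known in other settings.

- Rennemo [R] proves the relations among $P_{1,0}(a)$ and $P_{0,1}(a)$, where $a$ is $1$ or a point. He uses rational coefficients and allows a curve with planar singularities. In [R, §5.1] he splits a divisor into two components, as in Step 1 below but with one point fixed.
- Marian and Neguț [MN] construct a shifted Yangian action for Quot schemes of a single curve. The rank-one case $[f_0,a_0]=\delta$ of their Proposition 3 is a form of relation (4) below.

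Keeping the added point as a free variable, and restricting to the diagonal afterwards, is a technique used in [MN] and familiar from Hilbert schemes of surfaces. The equality of divisors in Step 1 also appears in [P, (1.1)]. None of these results is assumed here.

### What is new

The theorem is Polishchuk's; the contribution is the proof. We treat "add $y$" and "remove $x$" as endomorphisms of the one group $H(C\times C\times X)$. Then "add $ny$" and "remove $kx$" are their powers, and the one-point relation implies every case of (1) by algebra.

The fibre product of $s_k$ and $s_n$ is never formed. There is no local multiplicity computation and no geometric induction. The only self-intersection needed is that of the diagonal of $C\times C$.

Section 2 lists the textbook facts used, and Section 3 is the whole proof. Section 4, which is not needed for the theorem, obtains Polishchuk's divided-power refinement by the same method.

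## 2. Standard facts

The scheme $C^{[N]}$ is smooth and projective over $S$. It represents relative effective Cartier divisors of degree $N$, so its formation commutes with base change [SGA4, XVII, §6.3]. A relative divisor containing a section $x$ is uniquely of the form $D'+x$, as one sees by dividing local equations. Hence $(x,D)\mapsto(x,D+x)$ is an isomorphism from $C\times X$ onto the universal divisor $\{x\in D\}\subset C\times X$.

We use three properties of $H$ on smooth varieties; see [F, Chapters 1, 2, 8 and 19]. Pushforwards in cohomology have even degree, so they introduce no signs.

**(F1)** Pullback and proper pushforward are functorial and satisfy the projection formula.

**(F2)** For $T$ smooth and projective over $S$, pullback along the projections $T\times M\to M$ commutes with proper pushforward.

**(F3)** Let $f:M'\to M$ be proper, and let $e:E\hookrightarrow M$ be a smooth divisor. Suppose that $f^{-1}(E)$ is the Cartier divisor $\sum_jE_j$, where the $e_j:E_j\hookrightarrow M'$ are smooth divisors, possibly repeated. Define $f_j:E_j\to E$ by $ef_j=fe_j$. Then
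$$e^*f_*=\sum_jf_{j*}e_j^*.$$

Property (F3) just combines the projection formula and additivity for intersection with a Cartier divisor [F, Proposition 2.3(c),(b)]. Indeed, if $g:f^{-1}(E)\to E$ is the restriction of $f$, then
$$E\cdot f_*\xi=g_*(f^*E\cdot\xi)=\sum_jf_{j*}(E_j\cdot\xi)\quad\text{in }H(E).$$
The same line applies to integral cohomology, identified with Borel–Moore homology [F, §§19.1–19.2]. There $E\cdot{}$ is the cap product with the first Chern class of $\mathcal O(E)$ in $H^2(M,M\setminus E;\mathbb Z)$, taken relative to the canonical section. This class is additive in $E$ and compatible with pullback.

Finally we recall the **Leibniz rule**. In any ring, left multiplication by $B$ is the sum of two commuting operators, $\operatorname{ad}B$ and right multiplication by $B$. The binomial theorem gives
$$B^kG=\sum_{i\ge0}\binom ki(\operatorname{ad}B)^i(G)\,B^{k-i}.\tag{2}$$
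If $h=BA-AB$ commutes with $A$ and $B$, then $(\operatorname{ad}B)(A^n)=nA^{n-1}h$. So (2) becomes
$$B^kA^n=\sum_{i\ge0}i!\binom ki\binom ni\,A^{n-i}\,h^i\,B^{k-i}.\tag{3}$$

## 3. Proof of the theorem

Put $Y=C\times X$ and $Z=C\times C\times X$. Consider the maps
$$\begin{aligned}
p&:Y\to X, & p(x,D)&=D,\\
t&:Y\to Y, & t(x,D)&=(x,D+x),\\
d&:Y\to Z, & d(x,D)&=(x,x,D),\\
p_1,p_2&:Z\to Y, & p_1(x,y,D)&=(x,D), & p_2(x,y,D)&=(y,D),\\
u,v&:Z\to Z, & u(x,y,D)&=(x,y,D+x), & v(x,y,D)&=(x,y,D+y).
\end{aligned}$$
They satisfy
$$s_m=pt^m,\qquad uv=vu,\qquad ud=vd=dt,\qquad p_1u=tp_1,\qquad p_1d=p_2d=\mathrm{id}.$$
The maps $t$, $u$ and $d$ are embeddings of smooth divisors. Their images are, respectively,
$$U=\{x\in D\}\subset Y,\qquad R=p_1^{-1}(U)\subset Z,\qquad \Delta=\{x=y\}\subset Z.$$
Let $\delta=[\Delta]$. Then $d_*d^*=\delta$ by (F1). Also $d^*\delta=-K$, because the normal bundle of the diagonal is the relative tangent bundle.

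### Step 1. The Weyl relation

A local equation of $D+y$ is the product of local equations of $D$ and of $y$. Evaluating at $x$ gives the equality of Cartier divisors
$$v^{-1}(R)=R+\Delta.$$
Apply (F3) with $f=v$, $e=e_1=u$ and $e_2=d$. Since $uv=vu$ and $ud=vd$, we have $f_1=v$ and $f_2=d$. Therefore $u^*v_*=v_*u^*+d_*d^*$. In terms of the endomorphisms $A=v_*$ and $B=u^*$ of $H(Z)$, this says
$$BA-AB=\delta.\tag{4}$$
Since $u^*\delta=v^*\delta=\delta$, the operator $\delta$ commutes with $A$ and $B$. So (3) holds with $h=\delta$.

### Step 2. Normal ordering

We have $\mathrm{id}_C\times s_n=p_1v^n$, so (F2) gives $p^*s_{n*}=p_{1*}A^np_2^*$. We have $p_1^{-1}(U)=R$, so (F3) gives $t^*p_{1*}=p_{1*}B$. Together with (3), these give
$$s_k^*s_{n*}=p_{1*}B^kA^np_2^*=\sum_{i\ge0}i!\binom ki\binom ni\,(p_1v^{n-i})_*\;\delta^i\;(p_2u^{k-i})^*.$$
For $i\ge1$ the operator $\delta^i$ equals $d_*(-K)^{i-1}d^*$. Moreover $p_1v^jd=p_2u^jd=t^j$ for all $j$. Hence
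$$s_k^*s_{n*}=(p_1v^n)_*(p_2u^k)^*+\sum_{i\ge1}i!\binom ki\binom ni\,(t^{n-i})_*\,(-K)^{i-1}\,(t^{k-i})^*.$$

Compose with $s_{m*}\,a$ on the left and with $b\,s_l^*$ on the right. Classes from $C$ commute with $t_*$ and $t^*$, and $s_mt^j=s_{m+j}$. We obtain
$$P_{m,k}(a)P_{n,l}(b)=W+\sum_{i\ge1}i!\binom ki\binom ni\,P_{m+n-i,\,k+l-i}\big(ab(-K)^{i-1}\big).\tag{5}$$
By (F1), the first term is
$$W=(\sigma_{m,n})_*\circ a_xb_y\circ\sigma_{k,l}^*,\qquad\text{where }\ \sigma_{m,n}(x,y,D)=D+mx+ny.$$
Here $a_x,b_y\in H(Z)$ are pulled back from the first and second copies of $C$.

### Step 3. The commutator

Interchange $(m,k,a)$ and $(n,l,b)$ in (5). The involution $x\leftrightarrow y$ of $Z$ shows that $W$ becomes $(-1)^{|a||b|}W$. So $W$ cancels in the supercommutator. Since $(-1)^{|a||b|}ba=ab$, what remains is exactly (1).

### Step 4. Correspondences

This step is Manin's identity principle. Put $T=C^{[N]}$. The family $T\times C\to T$ satisfies our hypotheses, so (1) holds for its operators, which act on $H(T\times X)$. By (F1) and (F2), its operator $P_{m,k}(a)$ sends a class $\gamma$ to
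$$(\mathrm{id}\times s_m)_*\big(a\cdot(\mathrm{id}\times s_k)^*\gamma\big)=\mathrm{pr}_{13*}\big(\mathrm{pr}_{23}^*\Gamma_{m,k}(a)\cdot\mathrm{pr}_{12}^*\gamma\big)=\Gamma_{m,k}(a)\circ\gamma.$$
Evaluate (1) on the class $\gamma$ of the diagonal in $T\times C^{[N]}$, which is the identity correspondence. This gives (1) for the correspondences with source $C^{[N]}$. Since $N$ is arbitrary, the theorem is proved. $\qquad\blacksquare$

**Remark on conventions.** In [P], $\mathcal D(H(C),K)$ is also described as $\mathcal D_h\otimes_{\mathbb Z[h]}H(C)$. Here $\mathcal D_h$ is generated over $\mathbb Z[h]$ by $z$ and $h\partial_z$, and its bracket is the commutator divided by $h$. By (3), formula (1) is the bracket of the elements $z^m(h\partial_z)^k\otimes a$ when $h\mapsto-K$. It is also the bracket of the elements $(h\partial_z)^kz^m\otimes a$ when $h\mapsto K$. The two specializations are therefore isomorphic, and the theorem gives an action of each.

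**A check of the sign.** Let $C$ be a single curve of genus $g$. Apply (5) for $P_{0,2}(1)P_{2,0}(1)$ to $1\in H(C^{[0]})$. Only the term $i=2$ survives, and it equals $2\deg(-K)=4-4g$. This is the classical self-intersection number of the diagonal curve in $C^{[2]}$.

## 4. Complement: divided powers

Fix $n\ge1$. For $r\ge0$, define $\mu,\mathrm{pr}:C^{[r]}\times X\to X$ by $\mu(F,D)=D+nF$ and $\mathrm{pr}(F,D)=D$. Put $Q^{[r]}=\mu_*\mathrm{pr}^*$, and put $Q^{[r]}=0$ for $r<0$.

These operators are divided powers of $Q^{[1]}=P_{n,0}(1)$. Indeed, $Q^{[r]}Q^{[r']}=\binom{r+r'}{r}Q^{[r+r']}$, because the addition map $C^{[r]}\times C^{[r']}\to C^{[r+r']}$ is finite and flat of that degree.

The remaining content of [P, Theorem 3.2] is the following relation and its transpose. The proof in [P] takes three further intersection computations (Lemmas 3.3–3.5 there).

**Proposition** (Polishchuk). *Define $c_{i,j}$ by $\sum_ic_{i,j}z^i/i!=((1+z)^n-1)^j/j!$. Then, for operators and for correspondences,*
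$$P_{m,k}(a)\,Q^{[r]}=\sum_{0\le j\le i\le nj}\binom ki\,c_{i,j}\;Q^{[r-j]}\,P_{m+nj-i,\,k-i}\big(a(-K)^{i-j}\big).$$

*Proof.* Let $Q^{[r]}$ also act on $H(Y)$ by the same formula, leaving the point $x$ unchanged. By (F1) and (F2), it commutes with $p_*$, $p^*$, $t_*$ and classes from $C$. We claim that
$$[t^*,t_*]=-K,\qquad [t^*,Q^{[r]}]=n\,t_*^{\,n-1}Q^{[r-1]}.\tag{6}$$

For the first relation, compose (4) with $d^*$ on the left and $p_1^*$ on the right. Then use $d^*B=t^*d^*$ and $d^*A=t_*d^*$. The last equality is (F3) for $v^{-1}(\Delta)=\Delta$.

For the second, apply (F3) to $e=t$ and $f(x,F,D)=(x,D+nF)$. Here
$$f^{-1}(U)=\{x\in D\}+n\{x\in F\}.$$
The first divisor contributes $Q^{[r]}t^*$. On the second, write $F=F'+x$. The induced map is then $(x,F',D)\mapsto(x,D+nF'+(n-1)x)$, so each of the $n$ copies contributes $t_*^{\,n-1}Q^{[r-1]}$. This proves (6).

Applying $(1+z)\,d/dz$ to the generating function gives $c_{i+1,j}=(nj-i)c_{i,j}+nc_{i,j-1}$, with $c_{i,-1}=0$. In particular the $c_{i,j}$ are integers. By (6) and induction on $i$,
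$$(\operatorname{ad}t^*)^i\big(Q^{[r]}\big)=\sum_jc_{i,j}\,(-K)^{i-j}\,t_*^{\,nj-i}\,Q^{[r-j]}.$$
Now write $P_{m,k}(a)Q^{[r]}=p_*\,a\,t_*^m\,(t^*)^k\,Q^{[r]}\,p^*$ and expand $(t^*)^kQ^{[r]}$ by (2). This gives the identity of operators. The argument of Step 4 gives the identity of correspondences, and hence also its transpose. $\qquad\blacksquare$
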